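\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[hmargin=3cm,vmargin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{microtype}
\usepackage{cite}
\usepackage[font=small,skip=4pt]{caption}
\usepackage{float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{A two-channel compression of the Fourier matrix and\\
vanishing principal minors at squarefree orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
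We disprove the conjecture that every principal minor of a Fourier matrix of
squarefree order is nonzero. The proof compresses the Fourier transform on each
of several coprime factors to two channels, one supported on a chosen subset and
one on its complement. A singular principal submatrix of the compressed matrix
lifts to a singular principal submatrix of the Fourier matrix. For six factors,
singularity follows from one quadratic identity in three numbers. A parity
argument excludes all index sets fixed by every multiplier, and we avoid this
obstruction by using quadratic residues in one factor. The method gives a
vanishing principal minor at order
$559{,}036{,}330=2\cdot5\cdot17\cdot31\cdot37\cdot47\cdot61$, with an explicit
kernel vector that can be checked by hand. The conjecture therefore fails for a
positive proportion of squarefree orders. It also fails at infinitely many
squarefree orders coprime to any prescribed integer, so it cannot be repaired by
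excluding small primes. We do not determine the smallest counterexample.
\end{abstract}

\section{Introduction}
For a positive integer $n$, put $\zeta_n=\exp(2\pi i/n)$. The Fourier matrix of
order $n$ is
\begin{equation}\label{eq:F}
 F_n=n^{-1/2}\bigl(\zeta_n^{jk}\bigr)_{j,k\in\Z_n}.
\end{equation}
Chebotar\"ev's theorem states that all its minors are nonzero when $n$ is prime;
see \cite{SL96,Ta05}. At composite orders some minors vanish, and attention has
turned to the \emph{principal} minors, whose row and column sets coincide. The
principal minor conjecture of Caragea and Lee \cite{CL24}, which also arises in
the work of Cabrelli, Molter and Negreira on woven bases \cite{CMN25}, asserts
that all principal minors of $F_n$ are nonzero when $n$ is squarefree.
Equivalently, no nonzero function on $\Z_n$ should have support disjoint from
that of its Fourier transform.

Earlier results support the conjecture. Caragea and Lee proved it for minors of
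sizes two and three, and showed that it would be best possible: every
nonsquarefree order has a vanishing principal minor \cite{CL24}. Loukaki proved
it for $n=pr$ when the prime $p$ is large and is a primitive root modulo the
prime $r$ \cite{Lo25}. Caragea, Lee, Malikiosis and Voigtlaender obtained
further families, including products of rapidly increasing primes
\cite{CLMV25}. We know of no earlier counterexample.

Our method resembles in outline the compression-and-lifting procedure of Georgiou and
Stylianou \cite{GS26}, which builds on the compression of complementary
sequences \cite{DK15}. They separate the Fourier data of a sequence into
channels and restrict each fibre to a few local patterns. The relevant spectral
condition becomes an exact match between short integer keys, and compressed
solutions are then lifted. Their subject is D-optimal designs, and they do not
consider minors. We compress the Fourier matrix itself.

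Each coprime factor of $\Z_n$ is split into a subset and its complement, and
one function is kept on each part. The Fourier transform acts on these two
channels through a $2\times2$ matrix with a single parameter, the ratio of the
split. This local step is the classical decomposition of a pair of subspaces
\cite{Ha69}. The new point is that ratios multiply when several factors are
made to change channel together. Products of ratios can satisfy additive
relations that the individual coprime factors cannot. One such relation makes a
$4\times4$ principal submatrix of the compressed matrix singular.

The simplest split separates zero from the nonzero residues. A parity argument
shows that splits of this kind never suffice. We therefore split one factor
along its quadratic residues. Modulo $31$ this gives the ratio $23/8$, whose
even denominator removes the obstruction.

Applying the method gives a vanishing principal minor of $F_n$ at the
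squarefree order $n=559{,}036{,}330$ (Theorem~\ref{thm:main}), and hence at
every squarefree multiple of this order. A polynomial family gives infinitely
many squarefree counterexamples coprime to any given integer
(Theorem~\ref{thm:family}). No step depends on a computer calculation. The
orders are not claimed to be minimal, and products of two primes are not
decided here.

Section~\ref{sec:prelim} fixes notation and recalls standard facts.
Section~\ref{sec:lift} proves the lifting criterion and the parity obstruction.
Section~\ref{sec:keys} computes the local ratios and the key, which are applied
in Section~\ref{sec:apps}. Section~\ref{sec:open} describes what remains open.
Appendix~\ref{app:check} checks the explicit counterexample directly.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fourier matrices on coprime factors}
Write $\Z_m$ for the integers modulo $m$, $\one_C$ for the indicator function of
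a set $C$, and $\delta=\one_{\{0\}}$. For a unit $c$ modulo $m$, let
\[
 F_{m,c}=m^{-1/2}\bigl(\zeta_m^{cjk}\bigr)_{j,k\in\Z_m}.
\]
This matrix is unitary, and $F_{m,1}=F_m$. For a square matrix $A$, we write
$A[S]$ for its principal submatrix on the index set $S$.

The Chinese remainder theorem factors the Fourier matrix. It uses the same
identification for rows and columns, so it respects principal submatrices.

\begin{lemma}\label{lem:crt}
Let $n=m_1\cdots m_k$ with pairwise coprime factors, and identify $\Z_n$ with
$\Z_{m_1}\times\cdots\times\Z_{m_k}$ by reduction. Then
\[
 F_n=F_{m_1,c_1}\otimes\cdots\otimes F_{m_k,c_k},
\]
where $c_i$ is the inverse of $n/m_i$ modulo $m_i$.
\end{lemma}

\begin{proof}
We have $\sum_i c_i\,n/m_i\equiv1\pmod n$, so
$\zeta_n=\prod_i\zeta_{m_i}^{c_i}$. Raise this identity to the product of a row
index and a column index.
\end{proof}

We also use two classical character sums \cite{BEW98}. If $m$ is squarefree,
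$m\equiv3\pmod4$, and $c$ is a unit modulo $m$, then
\begin{equation}\label{eq:gauss}
 \sum_{j\in\Z_m^\times}\zeta_m^{cj}=\mu(m),\qquad
 \sum_{j\in\Z_m^\times}\Bigl(\frac jm\Bigr)\zeta_m^{cj}
   =\Bigl(\frac cm\Bigr)\,i\sqrt m.
\end{equation}
Here $\mu$ is the M\"obius function and $\bigl(\frac{\cdot}{m}\bigr)$ is the
Jacobi symbol.

\subsection{Singular sets}
Call $S\subseteq\Z_n$ \emph{singular} if $\det F_n[S]=0$. This holds exactly
when some nonzero $f$ is supported in $S$ while $F_nf$ vanishes on $S$. It also
means that replacing the standard basis vectors indexed by $S$ with the
corresponding columns of $F_n$ does not give a basis. Thus the standard and
Fourier bases are woven, in the sense of \cite{CMN25}, exactly when no set is
singular.

Singular sets pass to coprime multiples. This standard observation will turn
one counterexample into a set of positive density.

\begin{lemma}\label{lem:multiple}
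If $\Z_n$ has a singular set and $\gcd(n,m)=1$, then $\Z_{nm}$ has a singular
set.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:crt}, $F_{nm}[S\times\{0\}]=m^{-1/2}F_{n,c}[S]$ for some unit
$c$. The determinants of $\sqrt n\,F_{n,c}[S]$ and $\sqrt n\,F_n[S]$ are Galois
conjugates in $\Q(\zeta_n)$, so they vanish together.
\end{proof}

\section{Compression to two channels and lifting}\label{sec:lift}

A principal submatrix only records whether an index lies inside or outside a
set. We therefore need channels that respect one partition of $\Z_m$ on both
sides of the Fourier transform. Any singular value strictly between zero and
one provides such channels.

\begin{definition}\label{def:split}
A subset $C\subseteq\Z_m$ is a \emph{split with ratio} $x>0$ if, for every unit
$c$, the number $(1+x)^{-1/2}$ is a singular value of $F_{m,c}[C]$. We write
$C^0=C$ and $C^1=\Z_m\setminus C$.
\end{definition}

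The next lemma is the two-dimensional case of the decomposition in
\cite{Ha69}. It shows that the ratio is the only information about a split
that survives compression.

\begin{lemma}\label{lem:channels}
Let $C\subseteq\Z_m$ be a split with ratio $x$, and let $F=F_{m,c}$. Put
$t=\sqrt x$ and $\sigma=(1+x)^{-1/2}$. There are unit vectors $f_0,g_0$
supported in $C^0$ and $f_1,g_1$ supported in $C^1$ such that
\begin{equation}\label{eq:channels}
 Ff_0=\sigma(g_0+tg_1),\qquad Ff_1=\sigma(tg_0-g_1).
\end{equation}
\end{lemma}

\begin{proof}
Choose unit singular vectors $f_0,g_0$ of $F[C]$ for $\sigma$, and extend them
by zero. Then $Ff_0$ agrees with $\sigma g_0$ on $C$, and $F^*g_0$ agrees with
$\sigma f_0$ on $C$. Put $\tau=\sigma t$, so that $\sigma^2+\tau^2=1$, and define
\[
 g_1=\tau^{-1}(Ff_0-\sigma g_0),\qquad f_1=\tau^{-1}(F^*g_0-\sigma f_0).
\]
Both vectors vanish on $C$, and both have norm one because $F$ is unitary. The
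first identity in \eqref{eq:channels} is the definition of $g_1$. For the
second,
\[
 Ff_1=\tau^{-1}\bigl(g_0-\sigma(\sigma g_0+\tau g_1)\bigr)=\tau g_0-\sigma g_1.
 \qedhere
\]
\end{proof}

Now let $n=m_1\cdots m_k$ with pairwise coprime factors, and let
$C_i\subseteq\Z_{m_i}$ be a split with ratio $x_i=t_i^2$, where $t_i>0$. The
\emph{cells}
\[
 C_\eps=C_1^{\eps_1}\times\cdots\times C_k^{\eps_k},\qquad\eps\in\{0,1\}^k,
\]
partition $\Z_n$. The \emph{compressed matrix}, with rows and columns indexed
by $\{0,1\}^k$, is
\begin{equation}\label{eq:K}
 K=\bigotimes_{i=1}^k\begin{pmatrix}1&t_i\\t_i&-1\end{pmatrix}.
\end{equation}
The following criterion replaces a problem of order $n$ by one of order $2^k$.
Every compressed solution lifts, with no further condition to check.

\begin{theorem}\label{thm:lift}
Let $\Sigma\subseteq\{0,1\}^k$. If $\det K[\Sigma]=0$, then
$S=\bigcup_{\eps\in\Sigma}C_\eps$ is a singular subset of $\Z_n$.
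\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:channels} to each factor $F_{m_i,c_i}$ in
Lemma~\ref{lem:crt}. Taking tensor products gives unit vectors $f_\eps,g_\eps$
supported in $C_\eps$, with
\[
 F_nf_{\eps'}=\sigma\sum_{\eps\in\{0,1\}^k}K(\eps,\eps')\,g_\eps,\qquad
 \sigma=\prod_i(1+x_i)^{-1/2}.
\]
Let $v\ne0$ satisfy $K[\Sigma]v=0$, and put
$f=\sum_{\eps\in\Sigma}v_\eps f_\eps$. The cells are disjoint, so $f$ is
nonzero and supported in $S$. The coefficient of $g_\eps$ in $F_nf$ is zero for
every $\eps\in\Sigma$. All remaining $g_\eps$ are supported outside $S$. Hence
$F_nf$ vanishes on $S$.
\end{proof}

It is natural to try first the splits $\{0\}\subset\Z_p$ for the primes
$p\mid n$. Their cells are the orbits of the unit group of $\Z_n$. As in
\cite{GS26}, this much multiplier symmetry can be excluded before any
construction is attempted. The proof reduces modulo a prime, in the spirit of
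\cite{Lo25,CLMV25}. The result explains our choice of splits but is not needed
for the counterexamples.

\begin{proposition}\label{prop:parity}
Let $n$ be squarefree. If $uS=S$ for every unit $u$ of $\Z_n$, then $S$ is not
singular.
\end{proposition}

\begin{proof}
For a prime $p\mid n$, let $V_p$ be the span of $\delta$ and $1-\delta$ on
$\Z_p$. In this basis $\sqrt p\,F_{p,c}$ acts on $V_p$ by
\[
 B_p=\begin{pmatrix}1&p-1\\1&-1\end{pmatrix}.
\]
The nontrivial multiplicative characters $\theta$, extended by zero, complete a
basis of $\C^{\Z_p}$, and $F_{p,c}$ sends $\theta$ to a nonzero multiple of
$\bar\theta$. Thus $\C^{\Z_n}$ is the direct sum of tensor products whose
factor at each $p$ is either $V_p$ or a line $\C\theta$. The matrix $F_n$
permutes these summands, and multiplication by $\one_S$ preserves each of them.
Consequently $F_n[S]$ decomposes into nonzero multiples of principal
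submatrices of products $\bigotimes_{p\in P}B_p$. It suffices to show that these
are nonsingular.

For odd $p$, the matrix $B_p$ is lower unitriangular modulo two. Any tensor
product $B'$ of such matrices therefore has only odd principal minors.

It remains to consider $B_2\otimes B'$ on an index set
$(\{0\}\times\Sigma_0)\cup(\{1\}\times\Sigma_1)$. For each
$J\in\Sigma_0\cap\Sigma_1$, replace row $(1,J)$ by half the difference of rows
$(0,J)$ and $(1,J)$. This row is the restriction of $(0,1)\otimes B'(J,\cdot)$.
For the same $J$, then subtract column $(0,J)$ from column $(1,J)$. Modulo two,
the unchanged rows now vanish in the changed columns. The resulting integer
matrix is block triangular modulo two, with diagonal blocks
$B'[\Sigma_0\cup\Sigma_1]$ and $B'[\Sigma_0\cap\Sigma_1]$. Its determinant is
odd, and so it is nonzero.
\end{proof}

\section{Exact ratios and a four-cell key}\label{sec:keys}

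\subsection{Local splits}
Two kinds of split have rational ratios that are easy to evaluate. The second
is a Paley difference set \cite{Pa33} when $m$ is prime. Its ratio has an even
denominator when $m\equiv7\pmod8$.

\begin{lemma}\label{lem:ratios}
Let $m\ge2$.
\begin{enumerate}
\item[\textup{(a)}] The \emph{point split} $\{0\}\subset\Z_m$ has ratio $m-1$.
\item[\textup{(b)}] If $m=4h-1$ is squarefree, then the \emph{residue split}
$C=\{j\in\Z_m:\bigl(\frac jm\bigr)=1\}$ has ratio $(3h-1)/h$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the submatrix has the single entry $m^{-1/2}$. In (b), the set $C$ is a
subgroup of $\Z_m^\times$. By \eqref{eq:gauss}, every row and every column of
$\sqrt m\,F_{m,c}[C]$ has sum
\[
 \eta=\sum_{j\in C}\zeta_m^{cj}
     =\frac12\Bigl(\mu(m)+\Bigl(\frac cm\Bigr)i\sqrt m\Bigr),\qquad
 |\eta|^2=\frac{m+1}4=h.
\]
The constant vector is thus an eigenvector of both $F_{m,c}[C]$ and its
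adjoint, and $\sqrt{h/m}$ is a singular value. The ratio is
$m/h-1=(3h-1)/h$.
\end{proof}

\subsection{The key}
Take six pairwise coprime factors $m_1,\dots,m_6$ with splits of ratios
$x_1,\dots,x_6$, and group them in consecutive pairs. Put
\begin{equation}\label{eq:T}
 T_1=\sqrt{x_1x_2},\qquad T_2=\sqrt{x_3x_4},\qquad T_3=\sqrt{x_5x_6}.
\end{equation}
For $e\in\{0,1\}^3$, let $D_e$ be the cell indexed by
$(e_1,e_1,e_2,e_2,e_3,e_3)$. In these cells the two factors of a pair always use
the same channel. The next result shows that one number, the \emph{key},
detects a singular union of four such cells.

\begin{proposition}\label{prop:key}
If
\begin{equation}\label{eq:key}
 1+T_1T_2-T_3(T_1+T_2)=0,
\end{equation}
then $D_{000}\cup D_{011}\cup D_{101}\cup D_{110}$ is a singular subset of
$\Z_n$, where $n=m_1\cdots m_6$. In particular, this holds when
\begin{equation}\label{eq:linear}
 (T_1,T_2,T_3)=(r-1,\ r+1,\ r/2)
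\end{equation}
for some $r>1$.
\end{proposition}

\begin{proof}
On the indices $00$ and $11$, the $\nu$th pair of factors in \eqref{eq:K} has
the principal submatrix
$\left(\begin{smallmatrix}1&T_\nu\\T_\nu&1\end{smallmatrix}\right)$. The
principal submatrix of $K$ on the four cells, in the stated order, is therefore
\[
 \begin{pmatrix}
 1&T_2T_3&T_1T_3&T_1T_2\\
 T_2T_3&1&T_1T_2&T_1T_3\\
 T_1T_3&T_1T_2&1&T_2T_3\\
 T_1T_2&T_1T_3&T_2T_3&1
 \end{pmatrix}.
\]
The vector $(1,-1,-1,1)^\top$ is an eigenvector, and its eigenvalue is the left
side of \eqref{eq:key}. Now apply Theorem~\ref{thm:lift}. For the values
\eqref{eq:linear}, both $1+T_1T_2$ and $T_3(T_1+T_2)$ equal $r^2$.
\end{proof}

We have reduced the problem to writing $(r-1)^2$, $(r+1)^2$ and $r^2/4$ as
products of two ratios, using pairwise coprime squarefree factors throughout.
With a residue split modulo $4h-1$, the natural choice is $r=3h-1$, because
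\begin{equation}\label{eq:third}
 \frac{h(3h-1)}4\cdot\frac{3h-1}h=\frac{r^2}4.
\end{equation}
The other five ratios can then be integers, supplied by point splits.

\section{Applications to the principal minor conjecture}\label{sec:apps}

\subsection{A counterexample of order 559,036,330}
Take $h=8$ and $r=23$. Table~\ref{tab:splits} lists splits that realise the
three required products.

\begin{table}[H]
\centering\small
\caption{The six splits of the explicit counterexample.}\label{tab:splits}
\begin{tabular}{ccccc}
\toprule
Pair $\nu$ & Factors & Splits & Product of ratios & $T_\nu$\\
\midrule
1 & $5,\ 122$ & point, point & $4\cdot121=484$ & $22$\\
2 & $17,\ 37$ & point, point & $16\cdot36=576$ & $24$\\
3 & $47,\ 31$ & point, residue & $46\cdot\frac{23}{8}=\frac{529}{4}$
  & $\frac{23}{2}$\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}\label{thm:main}
The Fourier matrix of the squarefree order
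\[
 n_0=2\cdot5\cdot17\cdot31\cdot37\cdot47\cdot61=559{,}036{,}330
\]
has a vanishing principal minor of size $4{,}961{,}935$.
\end{theorem}

\begin{proof}
The factors in Table~\ref{tab:splits} are pairwise coprime and have product
$n_0$. Their ratios are given by Lemma~\ref{lem:ratios}. Since
\[
 1+22\cdot24=529=\tfrac{23}2\,(22+24),
\]
Proposition~\ref{prop:key} applies. There are $15$ nonzero squares modulo $31$,
so the cells $D_{000}$, $D_{011}$, $D_{101}$ and $D_{110}$ have sizes
\[
 15,\qquad 576\cdot46\cdot16,\qquad 484\cdot46\cdot16,\qquad
 484\cdot576\cdot15.
\]
Their sum is $4{,}961{,}935$.
\end{proof}

Appendix~\ref{app:check} gives a kernel vector for this submatrix and verifies
it without using Sections~\ref{sec:lift} and~\ref{sec:keys}. Together with
Lemma~\ref{lem:multiple}, the theorem shows that the exceptions to the
conjecture do not have density zero.

\begin{corollary}\label{cor:density}
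For every squarefree multiple $n$ of $n_0$, there is a nonzero function on
$\Z_n$ whose support is disjoint from that of its Fourier transform, and the
standard and Fourier bases of $\C^n$ are not woven. These orders form a
positive proportion of the squarefree integers.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:multiple} to $n=n_0\cdot(n/n_0)$. The multiples of $n_0$
have relative density $\prod_{p\mid n_0}(p+1)^{-1}$ among the squarefree
integers.
\end{proof}

\subsection{Orders without small prime factors}
The example above is even and uses several small primes. To remove this
dependence we let $h$ vary. We need the following elementary sieve, which goes
back to Ricci \cite{Ri33}; we include the short proof.

\begin{lemma}\label{lem:sieve}
Let $P$ be a product of integer polynomials of degree one or two with positive
leading coefficients. Suppose that $P$ has no repeated complex root, and that
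for every prime $\ell$ some value of $P$ is not divisible by $\ell$. Then
$P(k)$ is squarefree for infinitely many positive integers $k$.
\end{lemma}

\begin{proof}
Let $d=\deg P$. Choose $z>2d$ so large that no prime $\ell>z$ divides the
leading coefficient or the discriminant of $P$. Let $W$ be the product of the
primes up to $z$, and fix a residue class modulo $W$ on which $P$ is coprime to
$W$. This class contains $Y/W+O(1)$ integers $k$ with $1\le k\le Y$ and
$P(k)>0$.

Suppose that $\ell^2\mid P(k)$ for one of them. Then $\ell>z$, so $P$ has only
simple roots modulo $\ell$. Hence $\ell^2$ divides the value of a single factor
of $P$, which forces $\ell\le cY$ for a constant $c$. Moreover, $P$ has at most
$d$ roots modulo $\ell^2$. The number of such $k$ is therefore at most
\[
 \sum_{z<\ell\le cY}d\Bigl(\frac{Y}{W\ell^2}+1\Bigr)
 \le\frac{dY}{Wz}+o(Y)\le\frac{Y}{2W}+o(Y),
\]
where the sum is over primes. At least $Y/(2W)-o(Y)$ squarefree values remain.
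\end{proof}

It remains to choose six factors that satisfy \eqref{eq:linear} identically
and are congruent to $\pm1$ modulo each forbidden prime.

\begin{theorem}\label{thm:family}
For every positive integer $M$, there are infinitely many squarefree integers
$n$ coprime to $M$ for which $F_n$ has a vanishing principal minor.
\end{theorem}

\begin{proof}
Put $L=840M$ and $a=L+1$. Since $a$ is coprime to $3L$, we can choose $h_0>0$
with $L\mid h_0$ and $3h_0\equiv2\pmod a$. For $k\ge1$, let $h=h_0+Lak$ and
define
\begin{align*}
 m_1&=\frac{3h-2}{a}+1, & m_3&=h+1, & m_5&=\frac{h(3h-1)}4+1,\\
 m_2&=a(3h-2)+1, & m_4&=9h+1, & m_6&=4h-1.
\end{align*}
These are polynomials in $k$ with integer coefficients, and their values are at
least two. Their product $P(k)$ has degree seven.

We check the hypotheses of Lemma~\ref{lem:sieve}. As a polynomial in $h$, the
factor $m_5$ has two nonreal roots. The other five factors have the distinct
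roots
\[
 \frac{2-a}3<-1<-\frac19<\frac14<\frac{2-1/a}3.
\]
Thus $P$ has no repeated root. Now let $\ell$ be a prime.

If $\ell\mid L$, then $h\equiv h/4\equiv0$ and $a\equiv1\pmod\ell$. Hence
\[
 (m_1,\dots,m_6)\equiv(-1,-1,1,1,1,-1)\pmod\ell
\]
for every $k$. In particular, $P(k)$ is always coprime to $M$.

If $\ell\nmid L$, then $\ell\ge11$. It suffices to show that no $m_i$ is the
zero polynomial modulo $\ell$, since $P$ then has at most seven roots modulo
$\ell$. The leading coefficients in $k$ are
\[
 3L,\quad 3La^2,\quad La,\quad 9La,\quad 3L^2a^2/4,\quad 4La.
\]
This settles $m_1$ in all cases, and settles every factor when $\ell\nmid a$.
When $\ell\mid a$, we have $3h\equiv2\pmod\ell$, and so
\[
 m_2\equiv1,\quad 3m_3\equiv5,\quad m_4\equiv7,\quad 6m_5\equiv7,\quad
 3m_6\equiv5\pmod\ell.
\]
None of these residues is zero.

By Lemma~\ref{lem:sieve}, $n=P(k)$ is squarefree for infinitely many $k$. For
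each such $k$, the six factors are squarefree and pairwise coprime. Use point
splits on $m_1,\dots,m_5$ and the residue split on $m_6$.
Lemma~\ref{lem:ratios} and \eqref{eq:third} give
\[
 x_1x_2=(3h-2)^2,\qquad x_3x_4=(3h)^2,\qquad x_5x_6=(3h-1)^2/4.
\]
This is \eqref{eq:linear} with $r=3h-1$, so Proposition~\ref{prop:key} gives a
singular subset of $\Z_n$. The orders are distinct because $P$ is increasing.
\end{proof}

\section{Conclusion and remaining questions}\label{sec:open}
Compression to two channels turns a class of principal minors of the Fourier
matrix into polynomial expressions in a few rational ratios. One identity among
these ratios disproves the principal minor conjecture at order
$559{,}036{,}330$. The same identity gives infinitely many squarefree
counterexamples whose prime factors all exceed any given bound. In particular,
there are counterexamples of odd order.

The lifting criterion is sufficient for singularity but not necessary, so it
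gives no lower bound on the size of a counterexample. The smallest squarefree
order with a vanishing principal minor is not determined here. Our construction
needs six coprime factors, and it leaves the conjecture open for products of
two primes beyond the cases already known. Proposition~\ref{prop:parity} shows
that a singular set at any squarefree order must be moved by some multiplier.
Other difference sets, and other unions of cells in Theorem~\ref{thm:lift}, may
give smaller examples. We have also not considered whether a permutation of the
columns can restore the nonvanishing of all principal minors.

\appendix
\section{An explicit kernel vector}\label{app:check}
We verify Theorem~\ref{thm:main} directly. Identify $\Z_{n_0}$ with
\[
 (\Z_5\times\Z_{122})\times(\Z_{17}\times\Z_{37})\times(\Z_{47}\times\Z_{31}).
\]
In this appendix a hat denotes the unnormalised transform $\sqrt m\,F_{m,c}$ on
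each factor, with the units $c$ of Lemma~\ref{lem:crt}.

Let $Q$ and $N$ be the nonzero squares and the nonsquares modulo $31$. Put
$\eta=\sum_{j\in Q}\zeta_{31}^{cj}$. By \eqref{eq:gauss},
$\eta+\bar\eta=-1$ and $\eta\bar\eta=8$, so $\eta^2+\bar\eta^2=-15$. On
$\{0\}$, $Q$ and $N$, the transform of $\one_Q$ takes the values
$15,\eta,\bar\eta$, and that of $\one_N$ takes the values $15,\bar\eta,\eta$.
Define $w=15\delta+\eta\one_N$. Then
\[
 \widehat{\one_Q}=\eta,\quad\widehat w=23\quad\text{on }Q,\qquad\qquad
 \widehat{\one_Q}=\bar w,\quad\widehat w=-\bar\eta\,\bar w\quad\text{off }Q.
\]

On the first pair of factors let $a_0=\delta\otimes\delta$ and
$a_1=(1-\delta)\otimes(1-\delta)$. Define $b_0,b_1$ in the same way on the
second pair. On the third pair let $p_0=\delta\otimes\one_Q$ and
$p_1=(1-\delta)\otimes w$. Within each pair, call the support of the function
with subscript $e$ \emph{state} $e$. Table~\ref{tab:values} gives the
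transforms on the two states.

\begin{table}[H]
\centering\small
\caption{Values of the local transforms. Here $\bar w$ is evaluated at the
coordinate modulo $31$.}\label{tab:values}
\begin{tabular}{ccccccc}
\toprule
 & $\widehat{a_0}$ & $\widehat{a_1}$ & $\widehat{b_0}$ & $\widehat{b_1}$
 & $\widehat{p_0}$ & $\widehat{p_1}$\\
\midrule
State $0$ & $1$ & $484$ & $1$ & $576$ & $\eta$ & $1058$\\
State $1$ & $1$ & $1$ & $1$ & $1$ & $\bar w$ & $\bar\eta\,\bar w$\\
\bottomrule
\end{tabular}
\end{table}

Omitting tensor signs, put
\[
 f=24288\,a_0b_0p_0+46\,a_1b_1p_0-11\eta\,a_0b_1p_1-12\eta\,a_1b_0p_1.
\]
Its support is $D_{000}\cup D_{110}\cup D_{011}\cup D_{101}$. On these four
cells, respectively, $\widehat f$ equals
\begin{align*}
 \eta\,(24288+46\cdot484\cdot576-11\cdot576\cdot1058-12\cdot484\cdot1058)&=0,\\
 \eta\,(24288+46-11\cdot1058-12\cdot1058)&=0,\\
 \bar w\,(24288+46\cdot484-88-96\cdot484)&=0,\\
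 \bar w\,(24288+46\cdot576-88\cdot576-96)&=0.
\end{align*}
Thus $f$ is nonzero and its Fourier transform vanishes on its support.

\end{document}
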